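\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sr}{\mathsf a}
\newcommand{\jac}{\mathcal J^u_p}
\newcommand{\Hm}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathbf M}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\res}{\mathbin{\llcorner}}
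\DeclareMathOperator{\spt}{spt}

\title{Anosov representations with limit set of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study projective Anosov groups whose limit set has Minkowski dimension equal to its topological dimension $p$, for arbitrary $p\geq1$. Under an irreducibility assumption satisfied by Zariski dense groups, this happens exactly when the $p$-th unstable Jacobian has critical exponent one. The limit set is then rectifiable, with finite volume and cyclic top cohomology. For groups that are also Anosov for the $(p+1)$-th root, minimal dimension characterizes $\mathrm C^1$ limit spheres and hyperconvexity. For a neighbouring root and infinite top cohomology, it characterizes Lipschitz limit spheres. These results are converses to a theorem of Pozzetti, Sambarino and Wienhard, and higher rank counterparts of Bowen's rigidity theorem.
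\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G<\PGL_d(\R)$, $d\geq3$, be a projective Anosov subgroup. Its limit set $\L\subset\P(\R^d)$ is homeomorphic to the Gromov boundary $\partial\G$, so the topological dimension $p$ of $\L$ depends only on the abstract group. The Hausdorff and Minkowski dimensions of $\L$ are at least $p$. This paper is about the case of equality.

In rank one equality is rigid. If a convex cocompact subgroup of $\PO(n,1)$ has a limit set of Hausdorff dimension $p\geq1$, then this set is a round sphere. Bowen \cite{Bo} proved this for quasi-Fuchsian groups, and it was extended by Yue \cite{Yu}, Bonk--Kleiner \cite{BK} and Kapovich \cite{Ka}.

In higher rank roundness is lost. Hitchin representations \cite{La}, strictly convex divisible sets \cite{Be2} and maximal representations \cite{BIW} come in families whose limit sets are $\mathrm C^1$ or Lipschitz spheres. Pozzetti--Sambarino--Wienhard \cite{PSW2} discovered that a Lipschitz limit set determines one critical exponent of the group, that of the unstable Jacobian. We go in the opposite direction, in every dimension $p$. Starting from this exponent, or from the dimension of $\L$, we recover the regularity of $\L$ and restrict the topology of $\partial\G$.

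\subsection*{The unstable Jacobian and the dimension of the limit set}
Let $\sigma_1\geq\dots\geq\sigma_d$ denote the singular values and $\sr_j=\log(\sigma_j/\sigma_{j+1})$ the simple roots. A finitely generated subgroup is \emph{$\sr_j$-Anosov} if $\sr_j$ is bounded below by an increasing affine function of the word length. It then has transverse boundary maps $\xi^j$ and $\xi^{d-j}$. Projective Anosov means $\sr_1$-Anosov.

The critical exponent $h_\G(\jac)$ of the \emph{$p$-th unstable Jacobian} is the abscissa of convergence of
$$s\mapsto\sum_{\g\in\G}\Big(\frac{\sigma_2(\g)\cdots\sigma_{p+1}(\g)}{\sigma_1(\g)^p}\Big)^s.$$
We write $\Hm^p$ for Hausdorff measure and $\dimM$ for upper Minkowski dimension.

\begin{assumption}\label{ass}
The group $\G<\PGL_d(\R)$ is projective Anosov and $p=\dim\partial\G\geq1$. Its action on $\wedge^{p+1}\R^d$ is strongly irreducible and contains a proximal element.
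\end{assumption}

The last condition holds if $\G$ is Zariski dense in $\PGL_d(\R)$. It also holds if $\G$ is Zariski dense in $\PO(m,n)$ with $p+1\leq m<n$. We do not assume that $\partial\G$ is a manifold.

\begin{thmA}\label{A}
Under Assumption \ref{ass} one has $h_\G(\jac)\geq1$, and the following are equivalent:
\begin{enumerate}
\item $h_\G(\jac)=1$;
\item $\dimM\L=p$;
\item $\Hm^p(\L)<\infty$.
\end{enumerate}
If they hold, then $\L$ is $p$-rectifiable, the group $\check H^p(\partial\G;\Z)$ is cyclic, and $\check H^p(Z;\Z)=0$ for every proper closed subset $Z\subset\partial\G$.
\end{thmA}

We say that $\L$ has \emph{minimal dimension} when these conditions hold. Condition (i) is equivalent to the affinity exponent of \cite{PSW2} being $p$.

The last assertion gives the strict inequalities $\dimM\L>p$ and $h_\G(\jac)>1$ for purely group theoretic reasons. They hold, for instance, if $\partial\G$ is a Sierpi\'nski carpet or a Menger compactum, or if $\G$ has a quasiconvex subgroup of infinite index with the same virtual cohomological dimension.

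\subsection*{Regularity and the $\mathrm C^1$-dichotomy}
An $\{\sr_1,\sr_{p+1}\}$-Anosov group is \emph{$(1,1,p+1)$-hyperconvex} if the sum $\xi^1(x)+\xi^1(x')+\xi^{d-p-1}(y)$ is direct for all pairwise distinct $x,x',y\in\partial\G$. If $\partial\G$ is a $p$-sphere, this implies that $\L$ is $\mathrm C^1$ \cite{PSW1,ZZ}. One number is enough to detect hyperconvexity, and also to detect that $\partial\G$ is a sphere.

\begin{thmA}\label{B}
Suppose that $\G$ satisfies Assumption \ref{ass} and is $\sr_{p+1}$-Anosov. Then $\L$ has minimal dimension if and only if it is a $\mathrm C^1$ submanifold homeomorphic to $\mathbb S^p$. In that case $\G$ is $(1,1,p+1)$-hyperconvex.
\end{thmA}

With a neighbouring root in place of $\sr_{p+1}$ we obtain the intermediate regularity studied in \cite{PSW2}.

\begin{thmA}\label{C}
Suppose that $\G$ satisfies Assumption \ref{ass}, that it is $\sr_p$-Anosov or $\sr_{p+2}$-Anosov, and that $\check H^p(\partial\G;\Z)$ is infinite. Then $\L$ has minimal dimension if and only if it is a Lipschitz submanifold homeomorphic to $\mathbb S^p$.
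\end{thmA}

The cohomological condition holds if $\partial\G$ is a sphere, and always if $p=1$. Since $\G$ is Anosov for $\sr_1$ and $\sr_{d-1}$, the root required in Theorem \ref{B} or \ref{C} is automatically available if $p=1$ or $p\geq d-3$. This covers every $p$ when $d\leq5$.

In \cite[\S7]{PSW2} a dichotomy between $\mathrm C^1$ and non-Lipschitz limit curves is proved for surface groups near a Fuchsian locus. Under Assumption \ref{ass} it becomes global and holds in all dimensions.

\begin{cor}\label{dich}
Let $\mathcal C$ be a connected set of $\{\sr_1,\sr_{p+1}\}$-Anosov representations of a hyperbolic group, whose images satisfy Assumption \ref{ass}. Either all their limit sets are $\mathrm C^1$ spheres, or all have Minkowski dimension greater than $p$ and infinite $\Hm^p$ measure.
\end{cor}

\subsection*{Related work and remaining questions}
The passage from finite volume to $h_\G(\jac)=1$ follows the idea of \cite{PSW2}, where the volume of $\L$ is treated as a Patterson--Sullivan measure. The affinity exponent bounds the Hausdorff dimension \cite{PSW2} and the Minkowski dimension \cite{LL} from above. Our contribution is the converse direction and the structure of $\L$, mainly for $p\geq2$.

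Irreducibility of $\wedge^{p+1}\R^d$ also appears in Zhang--Zimmer \cite{ZZ}, who deduce hyperconvexity from $\mathrm C^{1,\alpha}$ regularity, and in the entropy rigidity theorem of Kim--Zimmer \cite{KZ} for Lipschitz limit sets. Both start from a regular limit set. For Zariski dense groups with $d=3$, Li--Pan--Xu \cite{LPX} proved that the Hausdorff dimension equals the affinity exponent. See Yao \cite{Ya} for other classes of limit sets, and Li--Pan--Zhang \cite{LPZ} for self-affine sets.

Two questions remain. We do not prove that a limit set of minimal dimension is a Lipschitz sphere without the additional hypotheses of Theorem \ref{B} or \ref{C}. We also do not replace Minkowski dimension by Hausdorff dimension. The latter is immediate whenever the Hausdorff dimension is known to equal the affinity exponent.

\subsection*{Plan of the paper}
Section \ref{s.prel} recalls limit flags and shadows, and Section \ref{s.vol} shows that (i) implies (ii) and (iii).

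Section \ref{s.box} contains the main tool. A compact set of minimal dimension has a point and a $p$-plane such that every projection transverse to that plane is essential near the point. The proof approximates the top homology class by almost minimizing cycles, using a scaled flat norm as in Morgan--Vixie \cite{MV}. It is close in spirit to the dimension bounds of Bishop--Jones \cite{BJ} and David \cite{Da}. In Section \ref{s.mink} we combine it with a counting argument of Falconer \cite{Fa} to prove that (ii) implies (i).

In Section \ref{s.fin} we show that a limit set of finite volume cannot fold over the projections given by limit flags, and complete the proof of Theorem \ref{A}. Section \ref{s.reg} proves the regularity statements.

\section{Preliminaries}\label{s.prel}

Throughout, $\G$ satisfies Assumption \ref{ass}, $V=\R^d$ has its Euclidean norm, and $k=p+1$. Elements of $\G$ are represented by matrices of determinant $\pm1$. The letters $c,C$ denote positive constants that may change from line to line.

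\subsection{Limit flags}
The group $\G$ is word hyperbolic and acts minimally on $\L$. Each $x\in\L$ lies in a hyperplane $x^*$, depending continuously and equivariantly on $x$, with $x^*\cap\L=\{x\}$; see \cite{BPS}. In particular $\L$ has empty interior and $k\leq d-1$. By Bestvina--Mess \cite{BM},
\begin{equation}\label{BM}
\check H^p(\L;\Z)\neq0.
\end{equation}

We identify a $k$-dimensional subspace $T\subset V$ with a unit decomposable element of $\wedge^kV$. We identify a subspace $Y$ of codimension $k$ with a unit decomposable element of $\wedge^kV^*$. Both are defined up to sign, and they are transverse if and only if $\langle Y,T\rangle\neq0$. The projection
$$\pi_Y:\P(V)\setminus\P(Y)\to\P(V/Y)$$
has a $p$-dimensional target.

Passing to a subgroup of finite index, we assume that the Zariski closure $\mathsf G$ of $\G$ is Zariski connected. It is semisimple, and acts irreducibly and proximally on $V$, on $\wedge^kV$ and on their duals. Let $\cF$ be the limit set of $\G$ in the Furstenberg boundary of $\mathsf G$. By Benoist \cite{Be1}, $\G$ acts minimally on $\cF$, and non-empty open subsets of $\cF$ are Zariski dense. Moreover, the pairs of attracting and repelling flags of loxodromic elements of $\G$ are dense in $\cF\times\cF$.

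A flag $F\in\cF$ determines, continuously and equivariantly, a point $x_F\in\L$, a $k$-dimensional subspace $T_F\supset x_F$, and a subspace $Y_F\subset x_F^*$ of codimension $k$. At the attracting flag of a loxodromic element these are its attracting subspaces. When $F$ ranges over a non-empty open subset of $\cF$, the $T_F$ span $\wedge^kV$ and the $Y_F$ span $\wedge^kV^*$. We set
$$\cT=\{(x_F,T_F):F\in\cF\}.$$
By irreducibility and proximality, every non-empty closed invariant subset of $\P(V)\times\P(\wedge^kV)$ contains $\cT$.

\begin{lemma}\label{move}
Let $F\in\cF$, let $\mathcal U$ be a neighbourhood of $Y_F$, and let $K\subset\L\setminus\{x_F\}$ be compact. For every non-empty open $U\subset\L$ and every subspace $Y$ of codimension $k$, there is $\g\in\G$ with $\g^{-1}Y\in\mathcal U$ and $\g K\subset U$.
\end{lemma}

\begin{proof}
The flags $F'$ with $x_{F'}\in U$ and $\langle Y,T_{F'}\rangle\neq0$ form a non-empty open set. Take a high power of a loxodromic element whose attracting flag lies in this set and whose repelling flag is close to $F$.
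\end{proof}

\subsection{Shadows}
Put $\beta_i(\g)=\sigma_{i+1}(\g)/\sigma_1(\g)$ and
$$\varphi(\g)=\beta_1(\g)\cdots\beta_p(\g)=\frac{\|\wedge^k\g\|}{\|\g\|^k},\qquad Z_n=\sum_{|\g|=n}\varphi(\g).$$
Since $ce^{-C|\g|}\leq\beta_i(\g)\leq Ce^{-c|\g|}$, we have
\begin{equation}\label{press}
h_\G(\jac)\leq1\iff\limsup_{n\to\infty}\tfrac1n\log Z_n\leq0.
\end{equation}

Let $B_\alpha(\g)$ be the set of points of $\L$ at distance more than $\alpha$ from the hyperplane spanned by the $d-1$ least expanded singular directions of $\g$. Its image $S_\alpha(\g)=\g B_\alpha(\g)$ is the \emph{shadow} of $\g$. We only consider long elements $\g$, and use two facts from \cite[\S3.1]{PSW2}.
\begin{itemize}
\item If $\alpha$ is small, then $x\in S_\alpha(\g)$ for every $\g$ on a geodesic ray from the identity to $x$.
\item For every $\alpha$, a point lies in at most $C(\alpha)$ shadows $S_\alpha(\g)$ with $|\g|$ given.
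\end{itemize}
Fix a small $\alpha$ and drop it from the notation. Since $\L$ lies in no hyperplane, we may assume that every $B(\g)$ contains one of finitely many fixed non-empty open sets $U_1,\dots,U_m\subset\L$.

A unit vector $x\in B(\g)$ satisfies $c\|\g\|\leq\|\g x\|\leq\|\g\|$. The Cartan decomposition gives affine charts in which $B(\g)$ and $S(\g)$ are uniformly bounded and $\g$ is the linear map $\mathrm{diag}(\beta_1,\dots,\beta_{d-1})$. Hence the diameter of $S(\g)$ tends to zero with $1/|\g|$. The image of a subset of $B(\g)$ of diameter $r$ is covered by $C\varphi(\g)\beta_p^{-p}$ balls of radius $\beta_pr$. In particular
\begin{equation}\label{upper}
\Hm^p(\g E)\leq C\varphi(\g)\,\Hm^p(E)\qquad\text{for }E\subset B(\g).
\end{equation}

\section{The unstable Jacobian and the volume of the limit set}\label{s.vol}

\begin{prop}\label{vol}
One has $h_\G(\jac)\geq1$. If $h_\G(\jac)=1$, then $\sup_nZ_n<\infty$, $\Hm^p(\L)<\infty$ and $\dimM\L=p$.
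\end{prop}

\begin{proof}
Cover $\L$ by the shadows with $|\g|=n$, and each shadow by balls as above. This gives $\Hm^p(\L)\leq C\liminf Z_n$. A compact set of topological dimension $p$ has positive $\Hm^p$ measure, by Szpilrajn's theorem. So $\sum_nZ_n=\infty$ and $h_\G(\jac)\geq1$.

The next step is a version of Quint's generic product \cite{Qu}. Let $a,b$ be non-zero endomorphisms of $\wedge^kV$ and let $u,v\in\partial\G$. The condition $a(\wedge^kf)b\neq0$ defines a non-empty Zariski open subset of $\mathsf G$. The elements $f\in\G$ with $fv=u$ lie in a coset of a virtually cyclic group. Hence some $f\in\G$ satisfies both $a(\wedge^kf)b\neq0$ and $fv\neq u$.

By compactness there is a finite set $\Sigma\subset\G$ with the following property. For all $\g,\eta\in\G$, some $f\in\Sigma$ satisfies
$$\|\wedge^k(\g f\eta)\|\geq c\,\|\wedge^k\g\|\,\|\wedge^k\eta\|,\qquad|\g f\eta|\geq|\g|+|\eta|-C.$$
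Then $\varphi(\g f\eta)\geq c\,\varphi(\g)\varphi(\eta)$. Also $\g$ is at bounded distance from a geodesic joining the identity to $\g f\eta$. So for given $|\g|$ the product determines $(\g,\eta)$ up to boundedly many choices, and
$$Z_nZ_{n'}\leq C_0\max_{|j|\leq C_0}Z_{n+n'+j}.$$
If $Z_n\geq2C_0$ for some $n>C_0$, iteration gives integers $n_i\leq i(n+C_0)$ tending to infinity with $Z_{n_i}\geq2^i$. By \eqref{press}, $h_\G(\jac)=1$ therefore forces $Z_n$ to be bounded. This gives $\Hm^p(\L)<\infty$.

Finally let $r$ be small. On a geodesic ray to any point of $\L$, the first element $\g$ with $\beta_p(\g)\leq r$ satisfies $\beta_p(\g)\geq cr$ and $|\g|\leq C|\log r|$. Its shadow is covered by $C\varphi(\g)r^{-p}$ balls of radius $r$. So $\L$ is covered by $Cr^{-p}|\log r|$ such balls.
\end{proof}

\section{Essential projections of sets of minimal dimension}\label{s.box}

No group appears in this section. Let $X\subset\R^N$ be a compact set of topological dimension $p$, and put $A=\check H^p(X;\Z)$.

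\subsection{Boxes}
Let $\pi$ be a continuous map from an open subset of $X$ to a $p$-manifold. A \emph{box} for $\pi$ is a pair $(O,Q)$ such that:
\begin{itemize}
\item $O$ is open in $X$ and its closure lies in the domain of $\pi$;
\item $Q$ is a convex open set in a chart, and $\pi$ restricts to a proper map $O\to Q$.
\end{itemize}
Its \emph{class} $[O]\in A$ is the image of a generator under
$$H^p_c(Q)\to H^p_c(O)\to\check H^p(X).$$
The box is \emph{essential} if $[O]\neq0$.

\begin{lemma}\label{boxes}
Let $(O,Q)$ be a box for $\pi$.
\begin{enumerate}
\item If $Q'\Subset Q$ is convex and open, and $\pi'$ is uniformly close enough to $\pi$ on $\overline O$, then $(O\cap\pi'^{-1}Q',Q')$ is a box for $\pi'$ with the same class.
\item If the box is essential, then $\pi(O)=Q$. Moreover, for every segment $[t,t']\subset Q$, the set $O\cap\pi^{-1}[t,t']$ contains a continuum that meets the fibres over $t$ and $t'$.
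\end{enumerate}
\end{lemma}

\begin{proof}
The generator of $H^p_c(Q)$ can be supported in any ball of $Q$. Together with homotopy invariance this gives (i). It also shows that a box with $\pi(O)\neq Q$ has class zero.

If the continuum in (ii) does not exist, then $O\cap\pi^{-1}[t,t']$ is a disjoint union of two compact sets, each missing one of the two fibres. Over a thin convex neighbourhood of the segment, $O$ splits accordingly into two boxes. Neither is surjective, so $[O]=0$.
\end{proof}

\subsection{The fundamental cycle}
We use flat chains in $\R^N$ with coefficients in $A$, normed by $|a|=1$ for $a\neq0$. We write $\M(R)$ for the mass of a chain and $\|R\|$ for its mass measure. Mass is lower semicontinuous, and the deformation and constancy theorems hold \cite{Fl,W1,DH}.

Because the norm is discrete, White's theorem \cite{W2} says that every chain of finite mass is rectifiable. It is thus an oriented rectifiable set with a multiplicity in $A$. Its mass is the Hausdorff measure of the set where the multiplicity is non-zero.

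By Alexander duality, an $(N-p-1)$-cycle $\kappa$ in $\R^N\setminus X$ has a class $[\kappa]\in A$. The class of a box for a smooth map is the class of the boundary of a piece of a regular fibre.

\begin{lemma}\label{cycle}
Suppose that $\dimM X=p$ or $\Hm^p(X)<\infty$. There is a flat $p$-cycle $z$ supported in $X$ with the following properties.
\begin{enumerate}
\item The linking number of $z$ with any cycle $\kappa$ as above is $[\kappa]$.
\item As $\lambda\to\infty$, the function $\Phi(\lambda)=\inf_S\{\M(z-\partial S)+\lambda\M(S)\}$ is at most $\lambda^{o(1)}$.
\item If $\Hm^p(X)<\infty$, then $z$ has finite mass. Its multiplicity $\theta$ satisfies
\begin{equation}\label{deg}
[O]=\sum_{x\in O\cap\pi^{-1}(t)}\pm\,\theta(x)\qquad\text{for almost every }t\in Q,
\end{equation}
for every box $(O,Q)$ of a smooth map $\pi$. The signs are those of the Jacobian of $\pi$. The classes of such boxes generate $A$.
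\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Hm^{p+1}(X)=0$. So, for almost every $u\in[0,1]^N$, the $(N-p-1)$-skeleta of all the grids $u+2^{-j}\Z^N$ miss $X$. Define
$$z_j=\sum_\Delta[\partial\Delta]\,\Delta^*,$$
where $\Delta$ runs over the $(N-p)$-cells of the $j$-th grid and $\Delta^*$ is the dual $p$-cell. This is a cycle, because $\Delta\mapsto[\partial\Delta]$ is a cocycle.

Any $\kappa$ is homologous in $\R^N\setminus X$ to the boundary of a chain of a fine grid. Hence the classes $[\partial\Delta]$ generate $A$, and the linking number of $z_j$ with $\kappa$ is $[\kappa]$ for large $j$.

The mass of $z_j$ is at most $2^{-jp}$ times the number of cells $\Delta$ that meet $X$. If $\dimM X=p$, this is at most $2^{o(j)}$. If $\Hm^p(X)<\infty$, its mean over $u$ is bounded, by Eilenberg's inequality \cite[2.10.25]{Fe}. For almost every $u$ we then have $\M(z_j)=O(j^2)$ and $\liminf\M(z_j)<\infty$.

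Consider the standard retraction of the complement of the $(N-p-1)$-skeleton of the $j$-th grid onto its dual $p$-skeleton. It is uniformly Lipschitz on $z_{j+1}$, which stays at distance $c2^{-j}$ from that skeleton. It sends $z_{j+1}$ to $z_j$, because these two cycles have the same linking number with each $\partial\Delta$. Therefore
$$z_{j+1}-z_j=\partial S_j,\qquad\M(S_j)\leq C2^{-j}\M(z_{j+1}),$$
with $S_j$ supported within $C2^{-j}$ of $X$.

Set $z=z_j+\partial\sum_{i\geq j}S_i$. This gives (i) and (ii). Lower semicontinuity of mass gives the first part of (iii). Formula \eqref{deg} computes the linking number in (i) by slicing a rectifiable cycle. Finally, each $[\partial\Delta]$ is the class of a box for a coordinate projection.
\end{proof}

\subsection{A flat scale}

\begin{prop}\label{flat}
Suppose that $A\neq0$, and that $\dimM X=p$ or $\Hm^p(X)<\infty$. There are a point $x\in X$ and a $p$-plane $P\subset\R^N$ with the following property. Every smooth map $\pi$ from a neighbourhood of $x$ to $\R^p$, with $d_x\pi$ injective on $P$, has essential boxes in every neighbourhood of $x$. If $X$ lies in a smooth submanifold, then $P$ is tangent to it at $x$.
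\end{prop}

\begin{proof}
\emph{Step 1: almost minimizers.} Since $A\neq0$ we have $z\neq0$. So $\Phi$ is positive, and it is non-decreasing. By Lemma \ref{cycle}(ii), there is a sequence $\lambda\to\infty$ along which $\Phi(\lambda)/\Phi(\lambda/2)\to1$. All limits below are taken along subsequences of it.

The chains of finite mass form a complete space for the mass norm, and $S\mapsto\M(z-\partial S)$ is lower semicontinuous on it. Ekeland's principle \cite{Ek} gives a decomposition $z=R+\partial S$ such that
$$\M(R)+\lambda\M(S)=(1+o(1))\Phi(\lambda)$$
and $\M(R)\leq\M(R-\partial S')+2\lambda\M(S')$ for every chain $S'$. Since $\Phi(\lambda/2)\leq\M(R)+\frac\lambda2\M(S)$, we get $\lambda\M(S)=o(\M(R))$.

Dilate by $\lambda$ and keep the same notation. Now $\M(S)=o(\M(R))$, and for every Borel set $U$,
\begin{equation}\label{amin}
R\res U=R'+\partial S'\quad\Longrightarrow\quad\|R\|(U)\leq\M(R')+2\M(S').
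\end{equation}

\emph{Step 2: density bounds.} Let $m(\rho)=\|R\|(B(y,\rho))$ for $\rho\in[1,2]$. For almost every $\rho$, the boundary of $R\res B(y,\rho)$ has mass at most $m'(\rho)$. Deform this chain onto a grid of side $\delta$. The resulting cubical chain has mass at most a constant $C_\delta$, since all non-zero coefficients have norm one. So \eqref{amin} gives
$$m\leq C_\delta+C\delta\,(m+m').$$
If $\delta$ is small and $m(1)\geq4C_\delta$, it follows that $m(2)\geq e^{1/(4C\delta)}m(1)$.

Choose $y$ so that $m(1)$ is at least half its supremum over all centres. Then $m(2)/m(1)$ is bounded in terms of $N$. For a suitable fixed $\delta$ this forces $m(1)<4C_\delta$. So $\|R\|$ is uniformly bounded on unit balls.

Next compare $R$ with its images under the flow of a vector field. This shows that the multiplicity one varifold carried by $R$ has mean curvature at most $2$. The monotonicity formula \cite{Al} now gives
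\begin{equation}\label{ahl}
c\rho^p\leq\|R\|(B(y,\rho))\leq C\rho^p\qquad(y\in\spt R,\ \rho\leq1).
\end{equation}

\emph{Step 3: a flat ball.} By Fubini's theorem and the upper bound,
$$\int\|S\|(B(y,1))\,d\|R\|(y)\leq C\M(S)=o(\M(R)).$$
So we can choose $y\in\spt R$ with $\|S\|(B(y,1))\to0$. Translate $y$ to the origin. By Allard's compactness theorem \cite{Al}, the varifolds of $R$ converge to a rectifiable varifold. By \eqref{ahl}, the supports converge locally in the Hausdorff sense. Also by \eqref{ahl}, the limit support has a true tangent plane $P$ at some point of $B(0,1/2)$.

Recentre at nearby points of $\spt R$, and dilate by factors that tend to infinity slowly enough. Then \eqref{amin} and \eqref{ahl} still hold, $0\in\spt R$, and
\begin{equation}\label{close}
\spt R\cap B(0,1)\text{ lies within }o(1)\text{ of }P,\qquad\|S\|(B(0,1))\to0.
\end{equation}

\emph{Step 4: the degree.} Let $(\pi,v)$ be coordinates on $B(0,1)$ with values in $\R^p\times\R^{N-p}$. We allow them to depend on $\lambda$, but assume that they converge smoothly to a linear isomorphism taking $P$ to $\R^p\times\{0\}$.

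Fix a small $\rho_0>0$. Let $D_s\subset\R^{N-p}$ be the ball of radius $s$ about the origin, for $s\in[\rho_0,2\rho_0]$. Choose a ball $Q\subset\R^p$ about the origin, of radius in $[\rho_0,2\rho_0]$, such that $R_0=R\res(Q\times D_s)$ has boundary of bounded mass. By \eqref{close}, $R_0$ does not depend on $s$ and its boundary lies over $\partial Q$. The constancy theorem gives $\pi_\#R_0=a\,[\![Q]\!]$ for some $a\in A$.

Suppose that $a=0$. The linear homotopy onto $\R^p\times\{0\}$ then writes $R_0=R'+\partial S'$ with $\M(R')+\M(S')\to0$. By \eqref{amin}, this contradicts the lower bound in \eqref{ahl}. So $a\neq0$ for large $\lambda$.

Consider the map $(\pi,|v|)$ to $\R^{p+1}$. The image of the rescaled copy of $X$ has measure zero. By \eqref{close}, the image of the rectifiable set carrying $S$ has measure $o(1)$. Choose a generic $(t,s)\in Q\times[\rho_0,2\rho_0]$ outside both images.

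The sphere $\{t\}\times\partial D_s$ misses $X$ and has intersection number zero with $S$. Its linking number with $z=R+\partial S$ is therefore $a$. For a small ball $Q'$ about $t$, the set $X\cap(Q'\times D_s)$ is thus an essential box for $\pi$.

\emph{Conclusion.} Apply Step 4 to orthogonal coordinates adapted to $P$. It shows that, in the original scale, the centres of our balls approach $X$. We may assume that they converge to some $x\in X$.

Given $\pi$ as in the statement, complete it to local coordinates $(\pi,v)$ near $x$ with $d_xv|_P=0$. After recentring and dilating, these satisfy the hypothesis of Step 4. This gives the essential boxes.

Suppose finally that $X$ lies in a submanifold to which $P$ is not tangent. We could then choose $\pi$ with its last coordinate vanishing on $X$. Such a map has no essential box, by Lemma \ref{boxes}(ii).
\end{proof}

\section{The Minkowski dimension of the limit set}\label{s.mink}

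Embed $\P(V)$ smoothly in some $\R^N$, and apply Section \ref{s.box} to $X=\L$. Maps on $\P(V)$ are extended by the nearest point retraction.

\begin{prop}\label{ess}
Suppose that $\dimM\L=p$ or $\Hm^p(\L)<\infty$. There are $F\in\cF$ and an essential box $(O,Q)$ for $\pi_{Y_F}$ with $x_F\notin\overline O$.
\end{prop}

\begin{proof}
By \eqref{BM}, Proposition \ref{flat} applies and gives $x$ and $P$. The plane $P$ is tangent at $x$ to $\P(T)$, for some $k$-dimensional subspace $T\subset V$. Choose $F$ with $x_F\neq x$ and $\langle Y_F,T\rangle\neq0$. The differential of $\pi_{Y_F}$ is then injective on $P$.
\end{proof}

\begin{prop}\label{mink}
If $\dimM\L=p$, then $h_\G(\jac)=1$.
\end{prop}

\begin{proof}
Take $F$ and $O$ as in Proposition \ref{ess}. By Lemma \ref{boxes}, for every $Y$ near $Y_F$ the set $\pi_Y(\overline O)$ contains a ball of fixed radius. We transport this by Lemma \ref{move} and use the compactness of the Grassmannian. This gives
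\begin{equation}\label{vis}
\mathrm{vol}\big(\pi_Y(U_i\setminus\P(Y))\big)\geq c
\end{equation}
for every $i$ and \emph{every} subspace $Y$ of codimension $k$.

Given $\g$, let $Y$ be spanned by its $d-k$ least expanded singular directions. In the charts where $\g=\mathrm{diag}(\beta_1,\dots,\beta_{d-1})$, the map $\pi_Y$ is the projection to the first $p$ coordinates. By \eqref{vis}, the projection of $S(\g)$ to these coordinates has volume at least $c\varphi(\g)$. So at least $c\varphi(\g)r^{-p}$ balls of radius $r$ are needed to cover $S(\g)$.

Let $|\g|=n$ and $r=e^{-C_1n}$, with $C_1$ large. If a ball of radius $r$ centred at $x\in\L$ meets $S_\alpha(\g)$, then $x\in S_{\alpha/2}(\g)$. Such a ball therefore meets boundedly many of these shadows. Hence at least $cr^{-p}Z_n$ balls of radius $r$ are needed to cover $\L$.

Since $\dimM\L=p$, we get $Z_n\leq e^{o(n)}$. We conclude by \eqref{press} and Proposition \ref{vol}.
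\end{proof}

\section{Limit sets of finite volume}\label{s.fin}

In this section and the next we assume that $\nu=\Hm^p|_\L$ is finite, unless we say otherwise. Let $z$ and $\theta$ be given by Lemma \ref{cycle}.

\subsection{Tangent planes}
The next lemma replaces Lebesgue's density theorem, since shadows are not round.

\begin{lemma}\label{dens}
Let $\mu$ be a finite Borel measure on $\L$ and let $E\subset\L$ be Borel. If $\mu(E\cap S(\g))\geq c\,\mu(S(\g))$ for all long $\g$, then $\mu(\L\setminus E)=0$.
\end{lemma}

\begin{proof}
Let $K\subset\L\setminus E$ be compact. The shadows with $|\g|=n$ that meet $K$ cover it with bounded multiplicity. They lie in the $\eps_n$-neighbourhood $K_n$ of $K$, where $\eps_n\to0$. Hence $\mu(K)\leq C\mu(K_n\setminus K)$, which tends to zero.
\end{proof}

Let $\L_{\rm rect}$ be the rectifiable part of $\L$. It is invariant up to null sets, and it has positive measure because it carries $z\neq0$. At almost every $x\in\L_{\rm rect}$, its approximate tangent plane is tangent to $\P(T(x))$ for a $k$-dimensional subspace $T(x)\supset x$. The map $x\mapsto T(x)$ is equivariant.

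The Jacobian of $\g$ along $\L_{\rm rect}$ at a unit vector $x$ is
\begin{equation}\label{jac}
\frac{\|(\wedge^k\g)T(x)\|}{\|\g x\|^k}.
\end{equation}

\begin{prop}\label{rect}
The set $\L$ is rectifiable, and the image of $\nu$ under $\zeta(x)=(x,T(x))$ has support $\cT$. Moreover $\nu(S(\g))\geq c\varphi(\g)$, and $h_\G(\jac)=1$.
\end{prop}

\begin{proof}
The support of $\zeta_*(\nu|_{\L_{\rm rect}})$ is non-empty, closed and invariant, so it contains $\cT$. For $\eps>0$, let $E_\eps$ be the set of $x\in\L_{\rm rect}$ such that $\zeta(x)$ is within $\eps$ of $\cT$.

For each $i$, fix finitely many points $(x_j,T_j)\in\cT$ with $x_j\in U_i$, such that the $T_j$ span $\wedge^kV$. Given $\g$, choose $i$ with $U_i\subset B(\g)$. One of the corresponding points satisfies $\|(\wedge^k\g)T_j\|\geq c\|\wedge^k\g\|$.

On a ball of fixed radius about $(x_j,T_j)$, the action of $\g$ is then uniformly Lipschitz, and \eqref{jac} is at least $c\varphi(\g)$. So $\g$ maps the $\zeta$-preimage of the ball of radius $c\eps$ about this point into $E_\eps$. This preimage has positive measure. Hence
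$$\nu(E_\eps\cap S(\g))\geq c(\eps)\,\varphi(\g).$$

On the other hand, $\nu(S(\g))\leq C\varphi(\g)$ by \eqref{upper}. By Lemma \ref{dens}, every $E_\eps$ has full measure, which proves the first two assertions. Summing the lower bound over $|\g|=n$ gives $Z_n\leq C\nu(\L)$. So $h_\G(\jac)=1$, by \eqref{press} and Proposition \ref{vol}.
\end{proof}

\subsection{Absence of folds}
For a subspace $Y$ of codimension $k$, define the measure
$$\mu_Y=|\langle Y,T(x)\rangle|\,\nu.$$
It is non-zero by Proposition \ref{rect}. The Jacobian of $\pi_Y$ along $\L$ is $|\langle Y,T(x)\rangle|/d(x,Y)^k$, where $d(x,Y)$ is the distance from the unit vector $x$ to $Y$.

Put $w_Y(\g)=\|Y\circ\wedge^k\g\|/\|\g\|^k$. By \eqref{jac}, for $E\subset B(\g)$ we have
\begin{equation}\label{muY}
c\,w_Y(\g)\,\mu_{\g^{-1}Y}(E)\leq\mu_Y(\g E)\leq C\,w_Y(\g)\,\mu_{\g^{-1}Y}(E).
\end{equation}

\begin{prop}\label{nofold}
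For every $F\in\cF$, almost every point of $\P(V/Y_F)$ has at most one preimage in $\L\setminus\{x_F\}$ under $\pi_{Y_F}$.
\end{prop}

\begin{proof}
We say that $Y$ has a \emph{fold} in an open set $U\subset\L$ if there are disjoint compact $\mathrm C^1$ $p$-discs $M_1,M_2\subset\P(V)\setminus\P(Y)$ such that:
\begin{itemize}
\item $\pi_Y$ is a $\mathrm C^1$ embedding on each $M_j$, and $M_j\cap\L\subset U$;
\item $\pi_Y(M_1\cap\L)\cap\pi_Y(M_2\cap\L)$ has positive volume.
\end{itemize}
This notion is equivariant, and the volume in question depends continuously on $Y$.

Let $D(Y,U)$ be the set of points of $U\setminus\P(Y)$ whose $\pi_Y$-fibre contains another point of $U\setminus\P(Y)$. If $Y$ has a fold in $U$, then $\mu_{Y'}(D(Y',U))$ is bounded below for $Y'$ near $Y$.

Suppose that the proposition fails for $F$. Since $\L$ is rectifiable, the area formula shows that $Y_F$ has a fold in $\L\setminus\{x_F\}$. The same discs give a fold for all nearby subspaces. By Lemma \ref{move}, every $Y$ then has a fold in every $U_i$. By compactness,
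$$\mu_Y(D(Y,U_i))\geq c\qquad\text{for all }Y\text{ and all }i.$$

Now take $Y=Y_F$. For $r>0$, let $E_r$ be the set of points of $\L\setminus\{x_F\}$ whose fibre contains another point of $\L$ within distance $r$. If $\g$ is long and $U_i\subset B(\g)$, then
$$\g D(\g^{-1}Y,U_i)\subset E_r\cap S(\g).$$
By \eqref{muY},
$$\mu_Y(E_r\cap S(\g))\geq c\,w_Y(\g),\qquad\mu_Y(S(\g))\leq C\,w_Y(\g).$$
Lemma \ref{dens} shows that each $E_r$ has full $\mu_Y$-measure. So $\mu_Y$-almost every point is non-isolated in its fibre.

However, $\nu$ is finite. By the area formula, almost every fibre meets each compact subset of $\L\setminus\{x_F\}$ in a finite set. So $\mu_Y$-almost every point is isolated in its fibre. This contradicts $\mu_Y\neq0$.
\end{proof}

\subsection{The top cohomology}
Fix $F$ and an essential box $(O,Q)$ as in Proposition \ref{ess}, and put $a=[O]\in A=\check H^p(\L;\Z)$. Choose flags $F_1,\dots,F_l$ close to $F$ such that the $Y_i=Y_{F_i}$ span $\wedge^kV^*$. By Lemma \ref{boxes}(i), each $\pi_{Y_i}$ has a box of class $a$, and these boxes contain a common non-empty open set $O'\subset\L$.

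Lift $O'$ to vectors on one side of $x_F^*$. An orientation of the tangent plane at $x$ is then a choice of sign for the $k$-vector $T(x)$. Choose the signs of the $Y_i$ so that they are close to $Y_F$. Orient the targets compatibly, so that the Jacobian of $\pi_{Y_i}$ has the sign of $\langle Y_i,T(x)\rangle$.

By \eqref{deg} and Proposition \ref{nofold}, for almost every $x\in O'$ and every $i$,
\begin{equation}\label{sign}
\langle Y_i,T(x)\rangle\neq0\quad\Longrightarrow\quad\operatorname{sign}\langle Y_i,T(x)\rangle\cdot\theta(x)=a.
\end{equation}

\begin{prop}\label{cyc}
One has $\theta=\pm a$ almost everywhere on $\L$, and $A=\Z a$. Every proper closed subset $Z\subset\L$ has $\check H^p(Z;\Z)=0$.
\end{prop}

\begin{proof}
Since the $Y_i$ span, \eqref{sign} gives $\theta=\pm a$ almost everywhere on $O'$. The group $\G$ acts on $A$. The same argument for the translated boxes gives $\theta=\pm\g a$ almost everywhere on $\g O'$.

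Finitely many translates of $O'$ cover $\L$, and $\nu$ has full support. So the orbit of $a$ is finite. The stabilizer of $a$ has finite index and therefore acts minimally on $\L$. Hence $\theta=\pm a$ almost everywhere. By Lemma \ref{cycle}(iii), $a$ generates $A$.

The restriction $A\to\check H^p(Z;\Z)$ is onto, because $\dim\L=p$. By Lemma \ref{move}, some translate $\g O$ is disjoint from $Z$. So this restriction kills the generator $\g a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{vol} gives the inequality, and shows that (i) implies (ii) and (iii). Proposition \ref{mink} shows that (ii) implies (i), and Proposition \ref{rect} shows that (iii) implies (i). The remaining assertions follow from Propositions \ref{rect} and \ref{cyc}.
\end{proof}

\section{Lipschitz and $\mathrm C^1$ limit sets}\label{s.reg}

\subsection{A criterion}

\begin{lemma}\label{lip}
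Let $Y$ be any subspace of codimension $k$, and let $(O,Q)$ be an essential box for $\pi_Y$. Suppose that almost every $t\in Q$ has exactly one preimage in $O$, and that $|\langle Y,T(x)\rangle|\geq c$ almost everywhere on $O$. Then $\L$ is a Lipschitz submanifold homeomorphic to $\mathbb S^p$.
\end{lemma}

\begin{proof}
Shrink $Q$, and use affine coordinates in which $\pi=\pi_Y$ is the first projection of $\R^p\times\R^{d-1-p}$ and $O$ is bounded. Let $(t,f(t))$ be the preimage of $t$, when it is unique. By the area formula,
\begin{equation}\label{area}
\nu(O\cap\pi^{-1}E)\leq C\,\mathrm{vol}(E)\qquad\text{for Borel }E\subset Q.
\end{equation}

Fix $v\in\R^p$. For $t,t+v\in Q$, let $L(t)=\Hm^1(O\cap\pi^{-1}[t,t+v])$. By Lemma \ref{boxes}(ii), $|f(t+v)-f(t)|\leq L(t)$ whenever both values of $f$ are defined.

The segments $[t,t+v]$ that start in a ball $B$ of radius $\eps$ lie in a cylinder of volume at most $C(|v|+\eps)\eps^{p-1}$. Eilenberg's inequality for the projection along $v$, together with \eqref{area}, gives
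$$\int_B|f(t+v)-f(t)|\,dt\leq C(|v|+\eps)\,\eps^p.$$
Letting $\eps\to0$, we get $|f(t+v)-f(t)|\leq C|v|$ for almost every $t$, with $C$ independent of $v$. So $f$ agrees almost everywhere with a Lipschitz function.

The graph of this function is contained in $O$, because $\pi:O\to Q$ is proper. Its complement in $O$ is open and projects to a null set. By \eqref{area} this complement has measure zero, so it is empty. Thus $O$ is a Lipschitz graph. Its translates cover $\L$, which is therefore a Lipschitz submanifold.

Choose $\g\in\G$ of infinite order with attracting point in $O$, and let $y$ be its repelling point. Then $\L\setminus\{y\}$ is an increasing union of open $p$-cells, so it is homeomorphic to $\R^p$ by Brown's theorem \cite{Br}. Hence $\L$ is homeomorphic to $\mathbb S^p$.
\end{proof}

A compact Lipschitz $p$-manifold has finite $\Hm^p$ measure. So in Theorems \ref{B} and \ref{C} it remains to start from a limit set of finite volume.

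\subsection{When $\sr_{p+1}$ is an Anosov root}

\begin{proof}[Proof of Theorem \ref{B}]
Here $T_F=\xi^k(x_F)$ and $Y_F=\xi^{d-k}(x_F)$ for every $F\in\cF$. By Proposition \ref{rect}, $T(x)=\xi^k(x)$ almost everywhere.

Let $(O,Q)$ be the box of Proposition \ref{ess}. By transversality of the boundary maps, $|\langle Y_F,\xi^k(x)\rangle|$ is bounded below on $\overline O$. By Proposition \ref{nofold} and Lemma \ref{boxes}(ii), almost every $t\in Q$ has exactly one preimage in $O$. Lemma \ref{lip} shows that $\L$ is a Lipschitz sphere. Its tangent plane agrees almost everywhere with the continuous field given by $\xi^k$. So $\L$ is $\mathrm C^1$, with that tangent field.

Let $y\in\L$ and $Y=\xi^{d-k}(y)$. By transversality, $\pi_Y$ is a local diffeomorphism on $\L\setminus\{y\}$. If it identified two points, then an open set of values would have two preimages, contrary to Proposition \ref{nofold}. So it is injective, which is the hyperconvexity property.
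\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Let $\mathcal C_0\subset\mathcal C$ be the set of representations whose limit set has minimal dimension. The form $\jac$ is a combination of the fundamental weights of $\sr_1$ and $\sr_{p+1}$. Its critical exponent is therefore continuous on $\mathcal C$ \cite{BCLS,PS}, and $\mathcal C_0$ is closed.

If $\mathcal C_0$ is non-empty, then by Theorem \ref{B} the boundary is a sphere and the elements of $\mathcal C_0$ are hyperconvex. Hyperconvexity is an open condition and, for a spherical boundary, gives a $\mathrm C^1$ limit set \cite{PSW1}. So $\mathcal C_0$ is also open. Theorems \ref{A} and \ref{B} conclude the proof.
\end{proof}

\subsection{When a neighbouring root is Anosov}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{cyc} and the hypothesis, $a$ has infinite order. We can therefore orient $T(x)$ on $O'$ by requiring $\theta(x)=a$. Then \eqref{sign} says that $\langle Y_i,T(x)\rangle\geq0$ for every $i$. Since the $Y_i$ span, the form $\omega=\sum_iY_i$ satisfies
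$$\langle\omega,T(x)\rangle\geq c\qquad\text{almost everywhere on }O'.$$

The form $\omega$ need not be decomposable, and this is where the additional root is used. Fix $x_0\in O'$. By Proposition \ref{rect}, after discarding a null set, every limit of $T(x)$ as $x\to x_0$ lies in the linear subspace
$$W=\big(\wedge^p\xi^p(x_0)\big)\wedge V\qquad\text{or}\qquad W=\wedge^{p+1}\xi^{p+2}(x_0),$$
according to whether $\G$ is $\sr_p$-Anosov or $\sr_{p+2}$-Anosov.

In both cases $\omega|_W$ is the restriction of a decomposable form. In the first case, $\omega|_W$ is given by a linear form on $V/\xi^p(x_0)$, which we wedge with $p$ linear forms dual to a basis of $\xi^p(x_0)$. In the second case, every $k$-form on a space of dimension $k+1$ is decomposable.

We thus find a subspace $Y$ of codimension $k$, and a neighbourhood $O''\subset O'$ of $x_0$ disjoint from $\P(Y)$, such that
$$\langle Y,T(x)\rangle\geq c\qquad\text{almost everywhere on }O''.$$

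The set $\pi_Y(O'')$ has positive volume. After shrinking $O''$, almost every fibre of $\pi_Y$ in $O''$ is finite. An isolated point of a fibre lies in a box that contains no other point of that fibre. Such a box can be taken to be the intersection of $\L$ with a product of rational balls, in affine coordinates adapted to $\pi_Y$. There are countably many of these. So some box $(O_0,Q_0)$ with $O_0\subset O''$ has exactly one preimage over a set of values of positive volume.

In \eqref{deg} for this box, all terms are equal, say to $a$. Hence $[O_0]=a$, and the number $n(t)$ of preimages satisfies $n(t)\,a=a$ for almost every $t\in Q_0$. Since $a$ has infinite order, $n(t)=1$ almost everywhere. Lemma \ref{lip} completes the proof.
\end{proof}

\begin{thebibliography}{PSW2}
\bibitem[Al]{Al} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem[Be1]{Be1} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
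\bibitem[Be2]{Be2} Y. Benoist, \emph{Convexes divisibles I}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004.
\bibitem[BM]{BM} M. Bestvina, G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).
\bibitem[BJ]{BJ} C. Bishop, P. Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. 35 (1997).
\bibitem[BPS]{BPS} J. Bochi, R. Potrie, A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem[BK]{BK} M. Bonk, B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002).
\bibitem[Bo]{Bo} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979).
\bibitem[BCLS]{BCLS} M. Bridgeman, R. Canary, F. Labourie, A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).
\bibitem[Br]{Br} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961).
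\bibitem[BIW]{BIW} M. Burger, A. Iozzi, A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).
\bibitem[Da]{Da} G. David, \emph{Hausdorff dimension of uniformly non flat sets with topology}, Publ. Mat. 48 (2004).
\bibitem[DH]{DH} T. De Pauw, R. Hardt, \emph{Some basic theorems on flat $G$ chains}, J. Math. Anal. Appl. 418 (2014).
\bibitem[Ek]{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).
\bibitem[Fa]{Fa} K. Falconer, \emph{The dimension of self-affine fractals II}, Math. Proc. Cambridge Philos. Soc. 111 (1992).
\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[Fl]{Fl} W. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966).
\bibitem[Ka]{Ka} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009).
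\bibitem[KZ]{KZ} D.~M. Kim, A. Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.
\bibitem[La]{La} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).
\bibitem[LL]{LL} F. Ledrappier, P. Lessa, \emph{Dimension gap and variational principle for Anosov representations}, arXiv:2310.13465.
\bibitem[LPX]{LPX} J. Li, W. Pan, D. Xu, \emph{On the dimension of limit sets on $\P(\R^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.
\bibitem[LPZ]{LPZ} J. Li, W. Pan, Z. Zhang, \emph{Dimension of affine iterated function systems on $\R^d$}, arXiv:2610.15485.
\bibitem[MV]{MV} S. Morgan, K. Vixie, \emph{$L^1$TV computes the flat norm for boundaries}, Abstr. Appl. Anal. (2007).
\bibitem[PS]{PS} R. Potrie, A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017).
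\bibitem[PSW1]{PSW1} B. Pozzetti, A. Sambarino, A. Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. 774 (2021).
\bibitem[PSW2]{PSW2} B. Pozzetti, A. Sambarino, A. Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. 27 (2023).
\bibitem[Qu]{Qu} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).
\bibitem[W1]{W1} B. White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999).
\bibitem[W2]{W2} B. White, \emph{Rectifiability of flat chains}, Ann. of Math. 150 (1999).
\bibitem[Ya]{Ya} Z. Yao, \emph{Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity}, arXiv:2604.18365.
\bibitem[Yu]{Yu} C. Yue, \emph{Dimension and rigidity of quasi-Fuchsian representations}, Ann. of Math. 143 (1996).
\bibitem[ZZ]{ZZ} T. Zhang, A. Zimmer, \emph{Regularity of limit sets of Anosov representations}, J. Topol. 17 (2024).
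\end{thebibliography}

\end{document}
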